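\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[hmargin={25mm,25mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false,colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Symmetry algebra of the Coulomb problem]{Symmetry algebra of the Coulomb problem with an arbitrary inverse square potential}
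\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all differential operators commuting with $H_\gamma=\Delta-u+2\gamma/r$ in $N\ge 2$ dimensions, where $\gamma\ne0$ and $u$ is any meromorphic potential homogeneous of degree $-2$, possibly involving reflections. If $u$ is even, in particular if it is rational, the quotient of this algebra at a non-zero energy is isomorphic to a central quotient of the symmetry algebra of the angular Hamiltonian in $N+1$ dimensions. Feigin and Hakobyan proved such an isomorphism for the algebra of the Dunkl Laplace--Runge--Lenz vector of a Coxeter group. We show that their algebra is the whole centraliser of the Dunkl--Coulomb Hamiltonian for all multiplicities. We also prove that a Calogero--Moser operator on a central arrangement of non-isotropic hyperplanes, with or without a Coulomb term, is maximally superintegrable if and only if the arrangement is a generalised locus configuration. This settles a question of Feigin and Hakobyan on deformed systems with general coupling, and it gives the converse of an integrability theorem of Berest and Chalykh.
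\end{abstract}

\maketitle

\section{Introduction}

The degeneracy of the hydrogen spectrum was explained by Pauli \cite{Pauli} through the Laplace--Runge--Lenz (LRL) vector, and by Fock \cite{Fock} through free motion on a sphere in a space with one more dimension. The Coulomb problem in $\mathbb R^N$ thus has the hidden symmetry algebra $so(N+1)$. A version of this symmetry survives the addition of a Calogero--Moser potential. LRL vectors built from Dunkl operators were found in \cite{GLV} for the root system $A_1\times A_1$ and in \cite{HN} for $A_{N-1}$ (see also \cite{HLN}, and \cite{Hak} for the corresponding dynamical symmetry).

The case of an arbitrary finite Coxeter group $W$ with multiplicity function $g$ was treated by Feigin and Hakobyan \cite{FH}. They studied the algebra $R_{g,\gamma}(W)$ generated by the Dunkl LRL vector, the Dunkl angular momenta, the Hamiltonian $\mathcal H$ and $W$. They found its Poincar\'e--Birkhoff--Witt basis and, for $a\ne0$, an isomorphism
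\begin{equation}\label{FHiso}
R_{g,\gamma}(W)/(\mathcal H-a)\cong H_g^{so(N+1)}(W)/(\mathcal I_{N+1}-b),\qquad b=\frac{(N-1)^2}{4}-\frac{\gamma^2}{a}.
\end{equation}
Here $H_g^{so(N+1)}(W)$ is the Dunkl angular momenta algebra \cite{FH15} and $\mathcal I_{N+1}$ is the angular Hamiltonian in $N+1$ dimensions. They deduced maximal superintegrability of the Coxeter systems with a Coulomb term, and of those deformed systems which arise by restriction of Dunkl operators. Such restrictions exist only for special couplings, and the case of general couplings was posed as an open question in \cite[Section 6]{FH}.

Deformed Calogero--Moser operators were introduced in \cite{CFV98}, \cite{SV}. Berest and Chalykh \cite{BC} included them in the class of generalised locus configurations and proved complete integrability for this class. They left open the question of exactly which arrangements give integrable operators. For non-integer multiplicities and integrals with constant symbols, Coxeter symmetry is necessary by the work of Taniguchi \cite{T} (see \cite[Theorem 1.1]{BC}). For integer multiplicities, the locus conditions characterise the existence of a Baker--Akhiezer function \cite{CFV99}.

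In this paper we show that the hidden symmetry requires neither a Coxeter group nor Dunkl operators. We consider
$$
H_\gamma=\Delta-u+\frac{2\gamma}{r}
$$
for an arbitrary potential $u$ homogeneous of degree $-2$, and we work with the full centraliser $\cZ_\gamma$ of $H_\gamma$.

After preliminaries in Section \ref{sec2}, we describe $\cZ_\gamma$ for $\gamma\neq0$ in Section \ref{sec3}. It is a free $\C[H_\gamma]$-module, and a basis is given by an explicit formula in terms of ladder operators of the angular part of $H_\gamma$ (Theorem \ref{thmfull}). It follows that $R_{g,\gamma}(W)$ is the whole centraliser of the Dunkl--Coulomb Hamiltonian for every $g$ and every $\gamma\ne0$ (Theorem \ref{thmdunkl}).

In Section \ref{sec4} we extend \eqref{FHiso} to all even potentials, with the full symmetry algebras on both sides (Theorem \ref{thmhidden} and Corollary \ref{corhidden}). If the potential is not even, or if $\gamma=0$, we still obtain an embedding, and we show that it need not be onto.

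In Section \ref{sec5} we prove that the number of independent integrals of $H_\gamma$ does not depend on $\gamma$. We then show that, for potentials of Calogero--Moser type, maximal superintegrability of $H_\gamma$, complete integrability of $H_0$ with constant symbols, and the generalised locus conditions are all equivalent (Theorem \ref{thmclass}). This answers the question from \cite{FH} and gives the converse of the theorem from \cite{BC}.

Several ingredients of the proofs are known. Combining angular ladder operators with the radial shift operators of \cite{IH} is a standard way to construct integrals in two dimensions \cite{KKM}, \cite{MP}. The action of $sl(2)$ on integrals of conformal systems was used in \cite{Woj}, \cite{K}, \cite{HKLN}, and the Dunkl angular momenta algebra was identified with an algebra of $SL_2$-invariants in \cite{BFH}. The symmetries of the hydrogen atom were organised into an algebraic family over the energy line in \cite{HS}.

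\section{Homogeneous potentials and their integrals}\label{sec2}

Let $N\ge2$ and let $(\cdot,\cdot)$ be the standard bilinear form on $\C^N$. Fix a connected open subset $\Omega$ of the complex sphere $(\omega,\omega)=1$, and a finite group $W\subset O(N,\C)$, possibly trivial, which preserves $\Omega$. The components of $x=r\omega$ are local coordinates on $\C^\times\times\Omega$. Let $D_\Omega$ and $D$ be the skew products with $W$ of the algebras of differential operators with meromorphic coefficients on $\Omega$ and on $\C^\times\times\Omega$ respectively.

Let $v\in D_\Omega$ have order zero, put $u=r^{-2}v$, and consider
\begin{equation}\label{ham}
H_\gamma=\Delta-u+\frac{2\gamma}{r}=r^{-2}(\vt^2-\Lambda)+\frac{2\gamma}{r},\qquad \gamma\in\C,
\end{equation}
where
$$
\vt=r\partial_r+\frac{N-2}{2},\qquad \Lambda=\frac{(N-2)^2}{4}-\Delta_\Omega+v,
$$
and $\Delta_\Omega$ is the Laplacian of the sphere. We denote the centraliser of $H_\gamma$ in $D$ by $\cZ_\gamma$ and call its elements \emph{integrals}.

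We call the potential \emph{even} if $\Omega=-\Omega$ and $v$ is fixed by the automorphism $\varepsilon$ of $D$ which is induced by $\omega\mapsto-\omega$ and fixes $r$ and $W$. A potential which is rational in $x$ and homogeneous of degree $-2$ is even. For such potentials we take $\Omega$ to be the whole sphere.

An operator $Q$ has \emph{degree} $n$ if $[\vt,Q]=nQ$. Let $D_r$ be the algebra generated by $r^{\pm1}$ and $\vt$. Then $D_r\otimes D_\Omega\subset D$ consists of the finite sums of homogeneous operators.

The principal symbol of an operator $Q$ of order $q$ has the form $\sigma=\sum_w\sigma_w(x,p)w$. The part of order $q+1$ of $[H_\gamma,Q]$ has symbol $2(p,\partial_x)\sigma$. We use the classical description of Killing tensors of flat space (see e.g. \cite{Th}).

\begin{lem}\label{killing}
Let $\sigma(x,p)$ be a polynomial in $p$ whose coefficients are analytic on a connected open set. If $(p,\partial_x)\sigma=0$ then $\sigma$ is a polynomial in $p_i$ and $M_{ij}=x_ip_j-x_jp_i$.
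\end{lem}

In particular, a non-zero homogeneous integral $J$ of $H_0$ has degree $-n$ with $0\le n\le\ord J$. Its symbol is a combination of monomials in $M_{ij}$, $p_i$, $w$ with exactly $n$ factors $p_i$.

\begin{lem}\label{laurent}
We have $\cZ_\gamma\subset D_r\otimes D_\Omega$.
\end{lem}
\begin{proof}
We show by induction on the order that $[H_\gamma,Q]\in D_r\otimes D_\Omega$ implies $Q\in D_r\otimes D_\Omega$. Let $\sigma$ be the symbol of $Q$. The coefficients of $(p,\partial_x)\sigma$ are Laurent polynomials in $r$, so they are annihilated by $f(r\partial_r)$ for some non-zero polynomial $f$. Then $(p,\partial_x)f(r\partial_r-1)\sigma=0$, and $f(r\partial_r-1)\sigma$ is polynomial in $x$ by Lemma \ref{killing}. Hence the coefficients of $\sigma$ are annihilated by a non-zero polynomial in $r\partial_r$. They are single-valued, so they are Laurent polynomials in $r$. It remains to subtract from $Q$ an element of $D_r\otimes D_\Omega$ with symbol $\sigma$.
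\end{proof}

Let $\xi$ and $\eta$ be the operators of left and right multiplication by $\Lambda$ on $D_\Omega$. They make $D_\Omega$ a $\C[\xi,\eta]$-module. We will also need an arbitrary $\C[\xi,\eta]$-module $\cM$. Reading $\xi,\eta$ as left and right multiplication by $\Lambda$, we make $D_r\otimes\cM$ a bimodule over $D_r[\Lambda]$, so that $[H_\gamma,Q]$ is defined for $Q\in D_r\otimes\cM$.

Define the polynomials
$$
C_0=\xi-\eta,\qquad C_m=(\xi-\eta)^2-2m^2(\xi+\eta)+m^4\quad(m\ne0),
$$
$$
P_n=C_nC_{n-2}C_{n-4}\cdots\quad(n\ge0),\qquad P_{-1}=P_{-2}=1,
$$
where the product ends with $C_1$ or $C_0$. The polynomials $C_0,C_1,\dots$ are irreducible and pairwise coprime. For $\eta=\nu^2$ and $m\ne0$ we have
\begin{equation}\label{Cfact}
C_m=\big((\nu+m)^2-\xi\big)\big((\nu-m)^2-\xi\big).
\end{equation}
For every $m\ge0$ the curve $C_m=0$ is parametrised by
\begin{equation}\label{param}
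\xi=(\nu+m)^2,\qquad\eta=\nu^2 .
\end{equation}
Thus the relation $C_mB=0$ says that $B$ is a ladder operator which shifts $\sqrt\Lambda$ by $\pm m$. Put
$$
\cB_n=\{B\in D_\Omega: P_nB=0\},\qquad
\cB^{(n)}=\{B\in D_\Omega: C_0C_1\cdots C_nB=0\},\qquad \cB=\bigcup_{n\ge0}\cB^{(n)}.
$$
We write $e_\nu=r^{\nu-(N-2)/2}$, so that $\vt e_\nu=\nu e_\nu$.

\begin{lem}\label{sl2}
For any module $\cM$ and any $B\in\cM$ we have
\begin{equation}\label{adn}
\ad_{H_0}^{n+1}(r^nB)=(-1)^{n+1}r^{-n-2}P_nB .
\end{equation}
The map $J\mapsto r^{-n}\ad_{r^2}^nJ$ is a bijection from the integrals of $H_0$ of degree $-n$ onto $\cB_n$.
\end{lem}
\begin{proof}
The operators $H_0$, $r^2$ and $[H_0,r^2]=4(\vt+1)$ span $sl(2)$, and
$$
\ad_{r^2}\ad_{H_0}^k(r^nB)=-4k(n-k+1)\ad_{H_0}^{k-1}(r^nB).
$$
So the left-hand side of \eqref{adn} commutes with $r^2$ and has degree $-n-2$. It suffices to take $\cM=\C[\xi,\eta]$ and $B=1$. Then the left-hand side equals $r^{-n-2}f(\xi,\eta)$ for some polynomial $f$. Put $\eta=\nu^2$ and apply it to $e_\nu$. Since $(\vt^2-\eta)e_\nu=0$, we get $f=\prod_{j=0}^n((\nu+n-2j)^2-\xi)$. This equals $(-1)^{n+1}P_n$ by \eqref{Cfact}.

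The operator $\ad_{r^2}$ lowers the order. Hence a non-zero integral of $H_0$ of degree $-n$ is an extreme vector of an irreducible $sl(2)$-module of dimension $n+1$. The opposite extreme vectors of such modules are exactly the non-zero elements $r^nB$, $B\in D_\Omega$, for which \eqref{adn} vanishes.
\end{proof}

\begin{lem}\label{coprime}
If $B\in D_\Omega$ is annihilated by two coprime polynomials in $\xi,\eta$ then $B=0$.
\end{lem}
\begin{proof}
The ideal generated by these polynomials contains a non-zero polynomial $f(\eta)$. Thus $Bf(\Lambda)=0$. The symbol of $f(\Lambda)$ is a non-zero scalar function, so $B=0$.
\end{proof}

\begin{lem}\label{parity}
If the potential is even then $\cB^{(n)}=\cB_n\oplus\cB_{n-1}$.
\end{lem}
\begin{proof}
By Lemma \ref{killing}, $\varepsilon$ acts by $(-1)^m$ on the symbol of any integral of $H_0$ of degree $-m$. Hence it has no eigenvalue $-(-1)^m$ on the space of these integrals. By Lemma \ref{sl2} it acts by $(-1)^m$ on $\cB_m\supset\ker C_m$. Therefore $P_{n-1}$ is injective on the $(-1)^n$-eigenspace of $\varepsilon$ in $D_\Omega$, and $P_n$ is injective on the other eigenspace. Now decompose $\cB^{(n)}=\ker P_nP_{n-1}$ into eigenspaces of $\varepsilon$.
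\end{proof}

\section{Symmetries of the Coulomb model}\label{sec3}

\subsection{Radial equations}

The following calculation will be used twice. Let $\partial$ be a derivative, write $f'=[\partial,f]$, and let $V,\varphi,\beta$ be operator-valued functions. Modulo operators of the form $X(\partial^2-V)$ we have
$$
(\partial^2-V)\big(\varphi-\tfrac12\beta'+\beta\partial\big)\equiv R_2+\tfrac12R_1'+R_1\partial,
$$
where $R_1$ and $R_2$ are the left-hand side minus the right-hand side in the respective equations
\begin{align}
2\varphi'&=[V,\beta],\label{eqA}\\
-\tfrac12\beta'''+V\beta'+\beta'V+\tfrac12(V'\beta+\beta V')&=[V,\varphi].\label{eqB}
\end{align}

Let $E$ be a commuting variable. A polynomial $\sum X_iE^i$ with $X_i\in D_r\otimes\cM$ will represent the operator $\sum X_iH_\gamma^i$, with the powers of $H_\gamma$ on the far right. Put
$$
c_0=2,\quad d_0=-2,\qquad c_j=-4j(2j+1),\quad d_j=4j(j+1)\quad(j\ne0).
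$$

\begin{prop}\label{radial}
The elements $Q\in D_r\otimes\cM$ with $[H_\gamma,Q]=0$ are exactly those represented by
\begin{equation}\label{Qform}
b_0+\sum_{j\ge1}r^{-j}\Big(\vt+\frac j2-\frac{C_0}{2j}\Big)b_j,
\end{equation}
where $b_j\in\cM[E]$ vanish for large $j$ and satisfy
\begin{equation}\label{rec}
C_jb_j=c_j\gamma\, b_{j+1}+d_jE\,b_{j+2},\qquad j\ge0.
\end{equation}
The $b_j$ are uniquely determined by $Q$.
\end{prop}
\begin{proof}
By division with remainder, $Q$ has a unique representative $\varphi-\frac12\beta'+\beta\vt$ with $\varphi,\beta\in\cM[r^{\pm1},E]$, where $\partial=\vt$. We have $r^2(H_\gamma-E)=\vt^2-V$ with $V=\Lambda+Er^2-2\gamma r$. The polynomials representing zero are those of the form $X(H_\gamma-E)$. Hence $[H_\gamma,Q]=0$ is equivalent to \eqref{eqA}, \eqref{eqB}. For $\varphi=\sum_{j\in\Z}\varphi_jr^{-j}$ and $\beta=\sum_{j\in\Z}\beta_jr^{-j}$ these equations read
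\begin{gather*}
-2j\varphi_j=C_0\beta_j,\\
\big(\tfrac12j^3-j(\xi+\eta)\big)\beta_j+2(2j+1)\gamma\beta_{j+1}-2(j+1)E\beta_{j+2}=C_0\varphi_j .
\end{gather*}
For $j\ne0$ the first equation determines $\varphi_j$, and the second becomes $C_j\beta_j=c_j\gamma\beta_{j+1}+d_jE\beta_{j+2}$. Suppose that the least $i$ with $\beta_i\ne0$ satisfies $i\le0$. Taking $j=i-2$ gives $E\beta_i=0$, which is impossible. So $\beta_j=0$ for $j\le0$. With $b_0=\varphi_0$ and $b_j=\beta_j$ for $j\ge1$, the remaining equations are \eqref{rec}.
\end{proof}

The subalgebra of $D_r$ generated by $r^{-1}$ and $\partial_r$ has a homomorphism $\iota$ to $\C[\kappa]$ given by $r^{-1}\mapsto0$, $\partial_r\mapsto\kappa$. It is the evaluation at $r=\infty$. We extend it by the identity on $\cM$. It is defined on the operators \eqref{Qform}, and
$$
\iota(H_\gamma)=\kappa^2,\qquad \iota(Q)=b_0+\kappa b_1,
$$
where from now on we identify $E$ with $\kappa^2$. Since $d_j\neq0$ for $j\ge0$, induction in \eqref{rec} gives
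\begin{equation}\label{degbound}
j+\deg_\kappa b_j\le\deg_\kappa\iota(Q),\qquad j\ge0 .
\end{equation}
In particular, $\iota\colon\cZ_\gamma\to D_\Omega[\kappa]$ is an injective homomorphism of algebras.

\subsection{The full symmetry algebra}

Let $\cZ_\gamma^{(n)}$ consist of the integrals with $\deg_\kappa\iota(Q)\le n$. This is an exhaustive algebra filtration of $\cZ_\gamma$. Define the homomorphism
$$
\pi\colon\cZ_\gamma\to D_\Omega,\qquad \pi(Q)=\iota(Q)|_{\kappa=0}.
$$
For a fixed $n$ define polynomials $K_j\in\C[\xi,\eta,E]$ by
$$
K_{n+1}=0,\quad K_n=1,\qquad K_j=c_j\gamma K_{j+1}+d_jEC_{j+1}K_{j+2}\quad(0\le j<n).
$$
For $B\in\cB^{(n)}$ let $Q_n(B)$ be the operator \eqref{Qform} with
\begin{equation}\label{bj}
b_j=C_0C_1\cdots C_{j-1}K_jB\quad(0\le j\le n),\qquad b_j=0\quad(j>n).
\end{equation}

\begin{thm}\label{thmfull}
Let $\gamma\ne0$. For $B\in\cB^{(n)}$ we have $Q_n(B)\in\cZ_\gamma^{(n)}$ and $\pi(Q_n(B))=c_0\cdots c_{n-1}\gamma^nB$. The sequence
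\begin{equation}\label{exact}
0\longrightarrow\cZ_\gamma^{(n-2)}\xrightarrow{\ \cdot H_\gamma\ }\cZ_\gamma^{(n)}\xrightarrow{\ \pi\ }\cB^{(n)}\longrightarrow0
\end{equation}
is exact for all $n\ge0$. Consequently $\cB$ is an algebra and $\cZ_\gamma/(H_\gamma)\cong\cB$. Moreover, $\cZ_\gamma$ is a free $\C[H_\gamma]$-module with basis $\{Q_n(B)\}$, where $n\ge0$ and $B$ runs through a basis of a complement to $\cB^{(n-1)}$ in $\cB^{(n)}$, with $\cB^{(-1)}=0$.
\end{thm}
\begin{proof}
The elements \eqref{bj} satisfy \eqref{rec} for $j<n$ by the definition of $K_j$, and for $j=n$ because $B\in\cB^{(n)}$. We have $\deg_\kappa K_j\le n-j$ and $K_0|_{E=0}=c_0\cdots c_{n-1}\gamma^n$. This proves the first statement.

Let $Q\in\cZ_\gamma^{(n)}$. Putting $E=0$ in \eqref{rec} we get
$$
C_0\cdots C_j\,\pi(Q)=c_0\cdots c_j\gamma^{j+1}\,b_{j+1}|_{E=0}.
$$
By \eqref{degbound} we have $b_{n+1}=0$, so $\pi(Q)\in\cB^{(n)}$. If $\pi(Q)=0$ then all $b_j$ are divisible by $E$, so $Q=Q'H_\gamma$ with $Q'\in\cZ_\gamma^{(n-2)}$. Thus \eqref{exact} is exact.

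The stated elements span $\cZ_\gamma$ over $\C[H_\gamma]$ by induction on $n$. A non-trivial relation between them could be divided by a power of $H_\gamma$ so that it stays non-trivial after applying $\pi$. This is impossible, as their images form a basis of $\cB$.
\end{proof}

The same induction gives the following criterion.

\begin{cor}\label{crit}
Let $\gamma\ne0$ and let $R\subset\cZ_\gamma$ be a subalgebra containing $H_\gamma$. If $\pi(R\cap\cZ_\gamma^{(n)})=\cB^{(n)}$ for all $n$ then $R=\cZ_\gamma$. For an even potential it suffices, by Lemma \ref{parity}, that $\pi(R\cap\cZ_\gamma^{(n)})\supset\cB_n$ for all $n$.
\end{cor}

\subsection{Dunkl--Coulomb Hamiltonian}

Let $W$ be a Coxeter group with positive roots $\cR_+$, reflections $s_\alpha$ and invariant multiplicities $g_\alpha\in\C$. Recall the commuting Dunkl operators and the Dunkl angular momenta
$$
\nabla_i=\partial_i-\sum_{\alpha\in\cR_+}\frac{g_\alpha\alpha_i}{(\alpha,x)}s_\alpha,\qquad L_{ij}=x_i\nabla_j-x_j\nabla_i .
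$$
The Hamiltonian $\mathcal H_\gamma=\nabla^2+2\gamma/r$, where $\nabla^2=\sum_i\nabla_i^2$, has the form \eqref{ham} with the even potential $u=\sum_{\alpha\in\cR_+}(\alpha,\alpha)(\alpha,x)^{-2}g_\alpha(g_\alpha-s_\alpha)$. By \cite[Section 3]{FH} it commutes with $W$, with $L_{ij}$ and with
\begin{equation}\label{LRL}
A_i=-x_i\Big(\nabla^2+\frac\gamma r\Big)+\nabla_i\Big(r\partial_r+\frac{N-3}2\Big).
\end{equation}
By \cite[Section 4]{FH} these operators and $\mathcal H_\gamma$ generate a subalgebra of $D$ isomorphic to $R_{g,\gamma}(W)$. We identify the two algebras.

\begin{thm}\label{thmdunkl}
For any multiplicities $g$ and any $\gamma\ne0$, the centraliser of $\mathcal H_\gamma$ in $D$ is $R_{g,\gamma}(W)$.
\end{thm}
\begin{proof}
By Lemma \ref{killing} and induction on the order, an integral of $\nabla^2$ of degree $-n$ is a combination of monomials in $L_{ij}$, $\nabla_i$, $w$ with exactly $n$ factors $\nabla_i$. We have $[r^2,\nabla_i]=-2x_i$ and $L_{ij},w\in D_\Omega$. So by Lemma \ref{sl2} the space $\cB_n$ is spanned by monomials in $L_{ij}$, $\omega_i$, $w$ with exactly $n$ factors $\omega_i$.

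By \eqref{LRL} the operator $A_i+\gamma\omega_i$ has degree $-1$, hence its image under $\iota$ lies in $\kappa D_\Omega$. Thus $A_i\in\cZ_\gamma^{(1)}$ and $\pi(A_i)=-\gamma\omega_i$. The elements $L_{ij}$, $w$ lie in $\cZ_\gamma^{(0)}$ and are fixed by $\pi$. The statement follows from Corollary \ref{crit}.
\end{proof}

\begin{cor}
Let $\gamma\ne0$. Every $W$-invariant differential operator $P\in D$ which commutes with
$$
H^{loc}=\Delta-\sum_{\alpha\in\cR_+}\frac{g_\alpha(g_\alpha-1)(\alpha,\alpha)}{(\alpha,x)^2}+\frac{2\gamma}r
$$
is the restriction to invariant functions of a $W$-invariant element of $R_{g,\gamma}(W)$.
\end{cor}
\begin{proof}
Let $\mathbf e=|W|^{-1}\sum_ww$. Since $\mathcal H_\gamma\mathbf e=\mathbf e\mathcal H_\gamma=H^{loc}\mathbf e$, the element $P\mathbf e$ commutes with $\mathcal H_\gamma$.
\end{proof}

\section{Algebraic structure}\label{sec4}

We return to an arbitrary potential and add a variable $t\in\C$. Put
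$$
\widetilde H=H_0+\partial_t^2,\qquad\rho^2=r^2+t^2,\qquad\widetilde\vt=\vt+t\partial_t+\tfrac12,\qquad
\widetilde\Lambda=\widetilde\vt^2-\rho^2\widetilde H .
$$
The angular part of $\widetilde H$ is $\mathcal I_{N+1}=\frac14(N-1)^2-\widetilde\Lambda$. Let $\cA$ be the centraliser of $\widetilde H$ and $\rho^2$ in the skew product with $W$ of the algebra of meromorphic differential operators on $\C^\times\times\Omega\times\C$. Its elements also commute with $\widetilde\vt$. So they are the operators on the sphere in $N+1$ dimensions which commute with $\mathcal I_{N+1}$, and $\widetilde\Lambda$ is central in $\cA$.

In the Dunkl case $\cA=H_g^{so(N+1)}(W)$, the algebra generated by $W$ and $L_{ij}$, $1\le i,j\le N+1$. Indeed, elements of $\cA$ have degree zero, so by Lemma \ref{killing} their symbols involve only $M_{ij}$ and $W$, and induction on the order applies.

Let $D_t=\C\langle t,\partial_t\rangle$. We call an element of $D_r\otimes\cM\otimes D_t$ \emph{invariant} if it commutes with $\widetilde H$ and $\rho^2$. For $B\in\cM$ put
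$$
T_n(B)=\frac{\ii^n}{2^nn!}\sum_{k=0}^n(-1)^k\ad_{H_0}^k(r^nB)\,\ad_{\partial_t^2}^{n-k}(t^n),\qquad \ii=\sqrt{-1}.
$$

\begin{lem}\label{invariants}
The invariant elements are exactly the finite sums $\sum_nT_n(B_n)$ with $P_nB_n=0$, and the $B_n$ are unique. Moreover, $\cA=\bigoplus_nT_n(\cB_n)$.
\end{lem}
\begin{proof}
As an $sl(2)$-module, $D_t$ is the direct sum of the irreducible modules $U_n$ of dimension $n+1$ generated by $t^n$. The invariants in the tensor product of any module with $U_n$ correspond to homomorphisms from $U_n$ to that module. Such a homomorphism to $D_r\otimes\cM$ or to $D$ sends $t^n$ to an element $r^nB$, and by \eqref{adn} the only condition is $P_nB=0$. The corresponding invariant is proportional to $T_n(B)$: this element has degree zero, and its commutator with $\widetilde H$ telescopes to zero.

It remains to show that $\cA\subset D\otimes D_t$. For $Q\in\cA$ the operator $\ad_{\partial_t}^kQ$ commutes with $\widetilde H$, has degree $-k$, and has order at most $\ord Q$. By Lemma \ref{killing} it vanishes for $k>\ord Q$. So the coefficients of $Q$ are polynomial in $t$.
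\end{proof}

An invariant element $Q$ is a differential operator in $r,t$ of degree zero with values in $\cM$. In the local coordinates $r,\rho^2$ near the line $t=\ii r$ it contains no derivatives in $\rho^2$. Hence it restricts to this line as a polynomial in $\lambda=\widetilde\vt$. We denote this polynomial by $\jmath(Q)\in\cM[\lambda]$. For all $\mu,\nu$ we have
\begin{equation}\label{jdef}
Q(t^\mu e_\nu)=\jmath(Q)\big|_{\lambda=\mu+\nu+\frac12}\;t^\mu e_\nu\qquad\text{on } t=\ii r .
\end{equation}
The map $\jmath$ is multiplicative, and $\jmath(\widetilde\Lambda)=\lambda^2$.

Apply $T_n(B)$ to $t^\mu e_0$. The $k$-th summand has order $n-k$ in $\partial_t$, and $\ad_{\partial_t^2}^n(t^n)=2^nn!\,\partial_t^n$. Therefore
\begin{equation}\label{fn}
\jmath(T_n(B))=f_n(\lambda)B\qquad\text{whenever }P_nB=0,
\end{equation}
where $f_n\in\C[\xi,\eta][\lambda]$ is monic of degree $n$ and does not depend on $\cM$ or $B$.

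\begin{lem}\label{factor}
Let $0\le m\le n$ with $n-m$ even. After the substitution \eqref{param} we have
$$
f_n(\lambda)=G(\nu,\lambda^2)\prod_{j=0}^{m-1}\big(\lambda-\nu-j-\tfrac12\big),
$$
where $G$ is a polynomial, monic of degree $(n-m)/2$ in its second argument.
\end{lem}
\begin{proof}
Fix $\nu\in\C$ with $2\nu\notin\Z$ and take $\cM=\C$ with the action \eqref{param}. For $k\ge1$ we have $\ad_{H_0}^k(r^m)e_\nu=0$, because $(\vt^2-\eta)e_\nu=(\vt^2-\xi)e_{\nu+m}=0$. So \eqref{jdef} gives $f_m=\mu(\mu-1)\cdots(\mu-m+1)$ with $\mu=\lambda-\nu-\frac12$. This is the case $n=m$.

By \eqref{Cfact}, $C_m$ is the only one of $C_0,C_1,\dots$ which vanishes on $\cM$. So the invariants have the basis $T_m(1),T_{m+2}(1),\dots$. They are preserved by right multiplication by $\widetilde\Lambda$. Hence the span of $f_m,f_{m+2},\dots$ contains $f_m\lambda^{2l}$ for all $l\ge0$. Comparing degrees, we see that the polynomials $f_m\lambda^{2l}$ form a basis of this span. Thus $f_n/f_m$ is an even polynomial in $\lambda$ for all such $\nu$. Since $f_m$ is monic, the quotient is polynomial in $\nu$ as well.
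\end{proof}

The next statement matches the restriction to the cone $\rho=0$ with the evaluation at $r=\infty$.

\begin{prop}\label{match}
For any $\gamma\in\C$ and $B\in\cB_n$ there is $Q\in\cZ_\gamma^{(n)}$ with $\iota(Q)=\kappa^nf_n(-\gamma/\kappa)B$.
\end{prop}
\begin{proof}
Let $\cM=\C[\xi,\eta]/(P_n)$. Write $\kappa^nf_n(-\gamma/\kappa)=b_0+\kappa b_1$ with $b_0,b_1\in\cM[E]$, and define $b_2,b_3,\ldots\in\cM[E^{\pm1}]$ by \eqref{rec}. We claim that all $b_j$ are polynomial in $E$ and that $b_j=0$ for $j>n$. Given this, the elements $b_jB$ define the required integral by Proposition \ref{radial}.

The polynomial $P_n$ is square-free. So it suffices to check the claim after each substitution \eqref{param} with $0\le m\le n$ and $n-m$ even. Let $h_\nu$ be the operator \eqref{ham} with $\Lambda$ replaced by $\nu^2$. The classical shift operator
$$
S_\nu=\gamma+\big(\nu+\tfrac12\big)r^{-1}(\vt-\nu)
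$$
satisfies $h_{\nu+1}S_\nu=S_\nu h_\nu$. This is the case $b_0=\gamma$, $b_1=\nu+\frac12$ of Proposition \ref{radial}. Also
$$
\iota(S_\nu)=\gamma+\big(\nu+\tfrac12\big)\kappa=-\kappa\big(\lambda-\nu-\tfrac12\big)\big|_{\lambda=-\gamma/\kappa}.
$$
By Lemma \ref{factor}, $\kappa^{n-m}G(\nu,\gamma^2/\kappa^2)$ is a polynomial $\widehat G(\nu,\kappa^2)$. The operator
$$
S=(-1)^mS_{\nu+m-1}\cdots S_{\nu+1}S_\nu\,\widehat G(\nu,h_\nu)\in D_r\otimes\C[\nu]
$$
satisfies $h_{\nu+m}S=Sh_\nu$ and $\iota(S)=\kappa^nf_n(-\gamma/\kappa)$. Apply Proposition \ref{radial} to $S$ and the module $\C[\nu]$. The resulting coefficients are polynomial in $E$, and they vanish for $j>n$ by \eqref{degbound}. They satisfy the same recursion as the images of our $b_j$, with the same two initial terms. This proves the claim.
\end{proof}

Consider the subspace
$$
\widehat\cA=\bigoplus_{n\ge0}\C[\kappa^2]\,\kappa^nT_n(\cB_n)\subset\cA[\kappa].
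$$
By \eqref{fn}, the sum $T_n(\cB_n)+T_{n-2}(\cB_{n-2})+\cdots$ consists of those $Q\in\cA$ which have parity $(-1)^n$ under $t\mapsto-t$ and satisfy $\deg_\lambda\jmath(Q)\le n$. Hence $\widehat\cA$ is a subalgebra, and it contains the central elements $\kappa^2$ and $\kappa^2\widetilde\Lambda$.

\begin{thm}\label{thmhidden}
For any potential and any $\gamma\in\C$ there is an injective homomorphism of algebras
$$
\Phi\colon\widehat\cA\big/(\kappa^2\widetilde\Lambda-\gamma^2)\longrightarrow\cZ_\gamma,\qquad\Phi(\kappa^2)=H_\gamma .
$$
If the potential is even and $\gamma\ne0$ then $\Phi$ is an isomorphism.
\end{thm}
\begin{proof}
Applying $\jmath$ and putting $\lambda=-\gamma/\kappa$ defines a homomorphism $\widehat\cA\to D_\Omega[\kappa]$ which annihilates $\kappa^2\widetilde\Lambda-\gamma^2$. By Proposition \ref{match} its image lies in $\iota(\cZ_\gamma)$. Composing with $\iota^{-1}$ we obtain $\Phi$.

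Choose complements $\cB_n=\cB_{n-2}\oplus\cB_n'$. For $B\in\cB_{n-2}$ the element $T_n(B)-\widetilde\Lambda T_{n-2}(B)$ has parity $(-1)^n$, and its image under $\jmath$ has degree less than $n$. It follows by induction that the domain of $\Phi$ is spanned over $\C[\kappa^2]$ by the spaces $\kappa^nT_n(\cB_n')$. So a non-zero element of the kernel would give a relation
$$
\sum_{j\le n}\kappa^jf_j(-\gamma/\kappa)B_j(\kappa^2)=0,\qquad B_j\in\cB_j'[\kappa^2],\quad B_n\ne0.
$$
Give $\kappa$ a non-zero value for which $B=B_n(\kappa^2)\ne0$, and apply $P_{n-1}P_{n-2}$. The terms with $j<n$ vanish. Thus $P_{n-2}B$ is annihilated by $f_n(-\gamma/\kappa)P_{n-1}$, and also by $C_n$. These two polynomials are coprime by Lemma \ref{factor} with $m=n$. By Lemma \ref{coprime} we get $B\in\cB_{n-2}\cap\cB_n'=0$, a contradiction. So $\Phi$ is injective.

For $B\in\cB_n$ the integral $\Phi(\kappa^nT_n(B))$ lies in $\cZ_\gamma^{(n)}$, and its image under $\pi$ is $(-\gamma)^nB$. The last statement now follows from Corollary \ref{crit}.
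\end{proof}

For $a\ne0$ the substitution $\kappa=\sqrt a$ identifies $\widehat\cA/(\kappa^2-a)$ with $\cA$. This gives the following statement.

\begin{cor}\label{corhidden}
Let the potential be even, for example rational, and let $\gamma,a\in\C^\times$. Then
$$
\cZ_\gamma/(H_\gamma-a)\cong\cA/(\mathcal I_{N+1}-b),\qquad b=\frac{(N-1)^2}{4}-\frac{\gamma^2}{a}.
$$
\end{cor}

In the Dunkl case this is the isomorphism \eqref{FHiso}, by Theorem \ref{thmdunkl}.

\begin{rem}
Neither hypothesis for surjectivity of $\Phi$ can be dropped.

Let $\gamma=0$, $v=0$ and $W=1$. The operator $\partial_1$ is an integral and $\iota(\partial_1)=\kappa\omega_1$. For $\gamma=0$ the map $\iota\Phi$ preserves the degree in $\kappa$, and $f_1=\lambda-\frac12C_0$ on $\cB_1$ by Lemma \ref{factor}. So if $\partial_1$ were in the image, we would have $\omega_1=C_0B$ with $C_1B=0$. Then $C_1B=C_0\omega_1-2\omega_1+B(1-4\Lambda)$ has order at least two, a contradiction.

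Now let $\gamma\ne0$, $N=2$, $W=1$, $\omega=(\cos\phi,\sin\phi)$ and $v=\cos\phi/\sin^2\phi$. A direct calculation gives
$$
C_1\cos\phi=-2v'\sin\phi-4v\cos\phi=2,
$$
so $\cos\phi\in\cB^{(1)}\subset\pi(\cZ_\gamma)$. If $\Phi$ were onto, we would have $\cos\phi=B+B'$ with $B\in\cB_{2n}$, $B'\in\cB_{2n+1}$ for some $n$. Lemma \ref{coprime} gives first $C_1B=2$ and then $C_0B=0$. Hence $B(1-4\Lambda)=2$, which is impossible.
\end{rem}

\section{Maximal superintegrability}\label{sec5}

In this section $W$ is trivial, so that $H_\gamma$ is a differential operator. We call operators algebraically independent if their ordered monomials are linearly independent. The Hamiltonian is \emph{maximally superintegrable} if it is one of $2N-1$ algebraically independent integrals. We call $H_0$ \emph{completely integrable} if it has $N$ commuting integrals whose principal symbols are algebraically independent and do not depend on $x$.

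\subsection{The number of integrals}

Let $\tau_\gamma$ be the transcendence degree of the algebra spanned by the principal symbols of the integrals. These symbols are annihilated by $(p,\partial_x)$, so $\tau_\gamma\le2N-1$. Let $\delta_\gamma(q)$ be the dimension of the space of integrals of order at most $q$.

\begin{lem}\label{growth}
For $q\ge1$ the ratio $\delta_\gamma(q)/q^{\tau_\gamma}$ lies between two positive constants. The largest number of algebraically independent integrals is $\tau_\gamma$. They can be chosen to include $H_\gamma$ and to have algebraically independent symbols.
\end{lem}
\begin{proof}
Extend $p^2=(p,p)$ to a transcendence basis consisting of symbols of integrals. The ordered monomials in these integrals are linearly independent, which gives the lower bound.

Fix a monomial order on $\C[x,p]$. Polynomials whose leading exponents are linearly independent are algebraically independent. So the leading exponents of the elements of the symbol algebra lie in a subspace of dimension at most $\tau_\gamma$. By Lemma \ref{killing} a symbol of order at most $q$ has total degree at most $2q$. Counting lattice points gives the upper bound. Finally, $s$ algebraically independent integrals force $\delta_\gamma(q)$ to grow at least as $q^s$, so $s\le\tau_\gamma$.
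\end{proof}

\begin{thm}\label{thmnumber}
The number $\tau_\gamma$ does not depend on $\gamma\in\C$. If $H_0$ is completely integrable then $H_\gamma$ is maximally superintegrable for all $\gamma$.
\end{thm}
\begin{proof}
Let $\gamma\ne0$. The homogeneous component of lowest degree of an integral of $H_\gamma$ commutes with $H_0$. Hence $\delta_\gamma(q)\le\delta_0(q)$.

Conversely, let $J$ be an integral of $H_0$ of order at most $q$. Let $B_n\in\cB_n$, $0\le n\le q$, correspond to its homogeneous components under Lemma \ref{sl2}, so that $\ord B_n\le q$. Consider the linear map
$$
J\longmapsto\sum_nQ_n(B_n)H_\gamma^n\in\cZ_\gamma .
$$
It is injective: divide by $H_\gamma^n$ for the least $n$ with $B_n\ne0$ and apply $\pi$. The polynomials in \eqref{bj} have total degree at most $2n$ in $\xi,\eta,E$. So $Q_n(B_n)$ has order at most $q+4n+2$, and $\delta_0(q)\le\delta_\gamma(7q+2)$. By Lemma \ref{growth} we get $\tau_\gamma=\tau_0$.

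For the second statement we use integrals of the type found in \cite{Woj}, \cite{K}. Let $J_1,\dots,J_N$ be integrals of $H_0$ with independent symbols $\sigma_i(p)$ of degrees $n_i$. Passing to homogeneous components, we may assume that $J_i$ has degree $-n_i$. Then $[H_0,[r^2,J_i]]=-4n_iJ_i$, so the operators
$$
2[r^2,J_i]H_0-n_i[r^2,H_0]J_i
$$
commute with $H_0$. Their parts of order $n_i+1$ have symbols $4\big((x,p)p-p^2x,\ \partial_p\sigma_i\big)$. For generic $p$ these linear functions of $x$ have rank $N-1$. Together with the $\sigma_i$ they give $\tau_0=2N-1$.
\end{proof}

\subsection{Conditions at a singular hyperplane}

Let $z,y_1,\dots,y_{N-1}$ be orthonormal coordinates. Suppose that near a generic point of the hyperplane $z=0$ we have
\begin{equation}\label{uexp}
u=\frac{k(k+1)}{z^2}+\sum_{j\ge0}u_j(y)z^j,
\end{equation}
where either $k\notin\Z$ or $k\in\Z_{>0}$. Throughout this subsection we assume that
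\begin{equation}\label{bad}
\text{there is a least odd $l$ with $u_l\ne0$, and $l<2k$ if $k\in\Z_{>0}$.}
\end{equation}
Then $(2k+1)^2\notin\{1^2,3^2,\dots,l^2\}$. We will show that $H_0$ is not maximally superintegrable.

Let $D_y$ be the algebra of differential operators in $y$ with meromorphic coefficients. Write $H_0-E=\partial_z^2-V$, where $V=E-\Delta_y+u$. As in Section \ref{sec3}, an integral $Q\neq0$ of $H_0$ is represented by $\varphi-\frac12\beta'+\beta\partial_z$. Here $\varphi,\beta$ are Laurent series in $z$ over $D_y[E]$, and they satisfy \eqref{eqA}, \eqref{eqB} with $\partial=\partial_z$. We assign order two to $E$. Then the orders of all the coefficients are at most $\ord Q$.

The last step in the next proof is the usual argument for the locus conditions \cite{DG}, \cite{CFV99}.

\begin{lem}\label{nopole}
If $k\in\Z_{>0}$ then $\beta=O(z)$.
\end{lem}
\begin{proof}
Suppose that $\beta=\beta_mz^m+\cdots$ with $\beta_m\ne0$ and $m\le0$. The polar part of $V$ is scalar, so $\varphi$ and $[V,\varphi]$ are $O(z^m)$ by \eqref{eqA}. The coefficient of $z^{m-3}$ in \eqref{eqB} gives $(m-1)\big((2k+1)^2-(m-1)^2\big)=0$. So $m=-2k$.

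The equation $\psi''=V\psi$ has a formal solution $z^{k+1}(1+O(z))$ over $D_y[E]$. Applying $\varphi-\frac12\beta'+\beta\partial_z$ to it, we get a solution $\sum_{j\ge0}\psi_jz^{j-k}$ with $\psi_0=(2k+1)\beta_m\ne0$. Its coefficients satisfy
\begin{equation}\label{frob}
j(j-2k-1)\psi_j=(E-\Delta_y)\psi_{j-2}+\sum_{i\ge0}u_i\psi_{j-2-i}.
\end{equation}
Let $\chi E^s$ be the term of $\psi_0$ of highest degree in $E$. We have $j(j-2k-1)<0$ for $0<j\le2k$. In this range induction gives the following:
\begin{itemize}
\item $\psi_j=0$ for odd $j\le l$;
\item for $j=2i$ the highest term of $\psi_j$ is a positive multiple of $(-1)^i\chi E^{s+i}$;
\item for $j=l+2+2i$ it is a positive multiple of $(-1)^{i+1}u_l\chi E^{s+i}$.
\end{itemize}
In the last case only $E\psi_{j-2}$ and $u_l\psi_{j-2-l}$ can contribute to the highest term, and their contributions have the same sign. For the same reason the right-hand side of \eqref{frob} is non-zero for $j=2k+1\ge l+2$. The left-hand side vanishes, a contradiction.
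\end{proof}

Symbols of elements of $D_y[E]$ are functions of $y$, $p_y$ and $E$. The commutator induces a Poisson bracket $\{\cdot,\cdot\}$ on them, for which $E$ is central. Let $\mathbb F$ be their field of fractions and put $\epsilon=E-p_y^2$. Let $\mathcal P=\mathbb F[z^{\pm1}]$ if $k\notin\Z$, and $\mathcal P=z\mathbb F[z]$ if $k\in\Z_{>0}$. The left-hand side of \eqref{eqB}, with $V$ replaced by $\epsilon+k(k+1)z^{-2}$, defines an $\mathbb F$-linear map $\cL\colon\mathcal P\to\mathbb F[z^{\pm1}]$, namely
\begin{equation}\label{Lop}
\cL z^m=2m\epsilon\, z^{m-1}+\tfrac12(m-1)\big((2k+1)^2-(m-1)^2\big)z^{m-3}.
\end{equation}

\begin{lem}\label{Llem}
The map $\cL$ is injective, and $z^l$ is not in its image.
\end{lem}
\begin{proof}
Even and odd powers of $z$ can be treated separately. By \eqref{Lop}, the highest power in a non-zero element of the kernel must be $z^0$. Then $k\notin\Z$ and the element is even. Its lowest power $z^m$ must satisfy $(m-1)^2=(2k+1)^2$, which is impossible for even $m$.

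Suppose that $\cL f=z^l$. Then $f$ is even and its highest power is $z^{l+1}$. Compare the coefficients of $z^{m-3}$ for $m=l+1,l-1,\dots,4$. Since $(m-1)^2\ne(2k+1)^2$, we find successively that $z^{l-1},\dots,z^2$ occur in $f$. Then $z^{-1}$ occurs in $\cL f$, because $\cL z^2$ contains it and $\cL 1$ does not. This is a contradiction.
\end{proof}

\begin{lem}\label{obstr}
The restriction to $z=0$ of the principal symbol of $Q$ has the form $a(y,p_y,p^2)$, where the polynomial $a(y,p_y,E)$ satisfies
$$
\{u_l^2\epsilon^{-l-2},a\}=0 .
$$
\end{lem}
\begin{proof}
For $X\in D_y[E]$ define the weight of $Xz^m$ as $\ord X-m$. The weight $\wt$ of a series is the maximum of the weights of its terms. A series of weight at most $w$, with coefficients of bounded order, has a component of weight $w$. This component is a Laurent polynomial in $z$ whose coefficients are symbols. By Lemma \ref{nopole}, the components of $\beta$ and of its even and odd parts lie in $\mathcal P$. The left-hand side of \eqref{eqB} raises the weight by at most three and acts as $\cL$ on components. The map $[V,\cdot]$ raises the weight by at most one.

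Let $\varphi_0$ be the coefficient of $z^0$ in $\varphi$. By \eqref{eqA} we have $\wt(\varphi-\varphi_0)\le\wt\beta$. By \eqref{eqB} and the injectivity of $\cL$,
$$
\wt\beta+3\le\max(\wt\beta,\ord\varphi_0)+1 .
$$
As $Q\neq0$, this forces $\varphi_0\ne0$ and $\wt\beta\le n-2$, where $n=\ord\varphi_0$. Let $a$ be the symbol of $\varphi_0$. The component $\bar\beta$ of weight $n-2$ of $\beta$ satisfies $\cL\bar\beta=\{\epsilon,a\}$. Since $\cL z=2\epsilon$, we get
\begin{equation}\label{betabar}
\bar\beta=\frac{\{\epsilon,a\}}{2\epsilon}\,z .
\end{equation}
The coefficient of $z^0$ in $\varphi-\frac12\beta'+\beta\partial_z$ equals $\varphi_0$ up to terms of order less than $n$. The principal symbol of $Q$ is constant along the lines $x+\C p$, so it does not vanish identically on $z=0$. Therefore its restriction is $a(y,p_y,p^2)$.

Denote the even and odd parts of a series in $z$ by the subscripts $+$ and $-$. Then $V_-=u_lz^l+\cdots$ has weight $-l$, and $[V_-,\cdot]$ lowers the weight by at least $l+1$. The even part of \eqref{eqA} is $2\varphi_-'=[V_+,\beta_+]+[V_-,\beta_-]$, so
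$$
\wt\varphi_-\le\max(\wt\beta_+,\,n-l-4).
$$
The odd part of \eqref{eqB} is
\begin{multline*}
-\tfrac12\beta_+'''+V_+\beta_+'+\beta_+'V_++\tfrac12(V_+'\beta_++\beta_+V_+')-[V_+,\varphi_-]\\
=[V_-,\varphi_+]-V_-\beta_-'-\beta_-'V_--\tfrac12(V_-'\beta_-+\beta_-V_-').
\end{multline*}
The right-hand side has weight at most $n-l-1$, and $[V_+,\varphi_-]$ has weight at most $\max(\wt\beta_++1,\,n-l-3)$. The injectivity of $\cL$ gives $\wt\beta_+\le n-l-4$. Let $\bar\beta_+$ be the component of weight $n-l-4$ of $\beta_+$. Taking components of weight $n-l-1$ and using \eqref{betabar}, we obtain
$$
\cL\bar\beta_+=\Big(\{u_l,a\}-\frac{l+2}{2\epsilon}\,u_l\{\epsilon,a\}\Big)z^l .
$$
By Lemma \ref{Llem} the expression in parentheses vanishes. Multiplying it by $2u_l\epsilon^{-l-2}$ gives the statement.
\end{proof}

\begin{prop}\label{necess}
Under the assumptions \eqref{uexp}, \eqref{bad} the operator $H_0$ is not maximally superintegrable.
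\end{prop}
\begin{proof}
Restriction to $z=0$ is injective on the polynomials annihilated by $(p,\partial_x)$. So if $\tau_0=2N-1$, then by Lemma \ref{obstr} the vector field $\{u_l^2\epsilon^{-l-2},\cdot\}$ annihilates $2N-1$ algebraically independent polynomials in the $2N-1$ variables $y,p_y,E$. Hence it is zero. But it does not annihilate $y_1$, since $u_l\ne0$ and $\epsilon$ depends on $p_{y_1}$.
\end{proof}

\subsection{Calogero--Moser potentials}

Let $\cR\subset\C^N$ be a finite set of pairwise non-collinear, non-isotropic vectors, and let $s_\alpha$ be the orthogonal reflections. Consider
\begin{equation}\label{ucm}
u=\sum_{\alpha\in\cR}\frac{k_\alpha(k_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2},\qquad k_\alpha\in\C.
\end{equation}
Discarding zero terms and replacing $k_\alpha$ with $-1-k_\alpha$ if necessary, we assume that the integer multiplicities are positive.

Following \cite[Section 3]{BC}, $\cR$ is a \emph{generalised locus configuration} if it contains, up to scaling, the positive roots of a finite Coxeter group, possibly trivial, which preserves the configuration with its multiplicities, and if every other vector $\alpha$ has $k_\alpha\in\Z_{>0}$ and satisfies
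\begin{equation}\label{locus}
u(x)-u(s_\alpha x)\quad\text{is divisible by}\quad(\alpha,x)^{2k_\alpha}.
\end{equation}
The main theorem of \cite{BC} states that in this case $H_0$ belongs to a commutative algebra of differential operators with rational coefficients, whose principal symbols are the quasi-invariant polynomials in $p$, and that $N$ of these polynomials are algebraically independent. In particular, $H_0$ is completely integrable.

\begin{thm}\label{thmclass}
For the potential \eqref{ucm} the following are equivalent:
\begin{enumerate}
\item $H_\gamma$ is maximally superintegrable for some $\gamma\in\C$;
\item $H_\gamma$ is maximally superintegrable for all $\gamma\in\C$;
\item $H_0$ is completely integrable;
\item $u(s_\alpha x)=u(x)$ whenever $k_\alpha\notin\Z$, and \eqref{locus} holds whenever $k_\alpha\in\Z$;
\item $\cR$ is a generalised locus configuration, up to replacing some non-integer $k_\alpha$ with $-1-k_\alpha$.
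\end{enumerate}
\end{thm}
\begin{proof}
The implication $(5)\Rightarrow(3)$ is the theorem of \cite{BC}. Theorem \ref{thmnumber} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear.

Assume (1). Then $H_0$ is maximally superintegrable by Theorem \ref{thmnumber}. Near each hyperplane $(\alpha,x)=0$ the potential has the form \eqref{uexp} with $k=k_\alpha$. By Proposition \ref{necess} the coefficients $u_l$ vanish for all odd $l$ if $k_\alpha\notin\Z$, and for all odd $l<2k_\alpha$ otherwise. This is (4).

Assume (4). The reflections $s_\alpha$ with $k_\alpha\notin\Z$ preserve $u$. So they permute the hyperplanes and preserve the numbers $k_\beta(k_\beta+1)$. Hence they form a finite set of involutions closed under mutual conjugation, and by Dietzmann's lemma they generate a finite group. This group is conjugate in $O(N,\C)$ to a real reflection group. Each of its reflections is conjugate to a generator, so it is one of the generators. The non-integer multiplicities can now be chosen constant on orbits, which gives (5).
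\end{proof}

As an example, consider the Hamiltonian from \cite{FH},
\begin{multline*}
H_{n,m}=\sum_{i=1}^n\frac{\partial^2}{\partial x_i^2}+\sum_{j=1}^m\frac{\partial^2}{\partial y_j^2}-\sum_{i<i'}\frac{2k(k+1)}{(x_i-x_{i'})^2}-\sum_{j<j'}\frac{2k^{-1}(k^{-1}+1)}{(y_j-y_{j'})^2}\\
-\sum_{i,j}\frac{2(k+1)}{(x_i-\sqrt k\,y_j)^2}+\frac{2\gamma}r .
\end{multline*}
Its maximal superintegrability was proved there for positive integers $k$.

\begin{cor}
The operator $H_{n,m}$ is maximally superintegrable for all $k\in\C^\times$ and $\gamma\in\C$.
\end{cor}
\begin{proof}
For $k=-1$ we have $u=0$. Otherwise $u$ has the form \eqref{ucm} and is invariant under $S_n\times S_m$. The hyperplanes $x_i=\sqrt k\,y_j$ have multiplicity one. On such a hyperplane the normal derivatives of the other terms of $u$ cancel in pairs, one pair for each $i'\ne i$ and one for each $j'\ne j$. So condition (4) of Theorem \ref{thmclass} holds.
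\end{proof}

For translation-invariant potentials the hidden symmetry also gives commuting integrals at each fixed energy.

\begin{prop}\label{liouville}
Suppose that the potential \eqref{ucm} satisfies the conditions of Theorem \ref{thmclass} and does not depend on $x_N$. Let $\gamma\ne0$. Then for every $a\in\C$ the algebra $\cZ_\gamma/(H_\gamma-a)$ contains $N-1$ commuting algebraically independent elements.
\end{prop}
\begin{proof}
Let $x'=(x_1,\dots,x_{N-1})$. By \cite{BC}, the operator $H_0-\partial_N^2$ has commuting integrals $J_1,\dots,J_{N-1}$ in the variables $x'$ with independent constant symbols $\sigma_i$. Passing to components of lowest degree, we may take them homogeneous. For $a=0$ use the functions $\sigma_i(\omega)\in\cB$ given by Lemma \ref{sl2}, together with Theorem \ref{thmfull}.

Let $a\ne0$. Put $\zeta=x_N+\ii t$ and $\bar\zeta=x_N-\ii t$, so that $\rho^2=(x',x')+\zeta\bar\zeta$. For $J\in\C[J_1,\dots,J_{N-1}]$ of degree $-n$ define
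$$
\Psi(J)=\sum_{j=0}^n\frac1{j!}\ad_{(x',x')}^j(J)\,\zeta^{n-j}\partial_{\bar\zeta}^j .
$$
The operators $\zeta$ and $\partial_{\bar\zeta}$ commute with each other and with all operators in $x'$, so $\Psi$ is multiplicative. The element $\Psi(J)$ has degree zero, commutes with $\rho^2$, and lies in a finite-dimensional $sl(2)$-module. Hence $\Psi(J)\in\cA$.

The algebra $\cA$ acts on germs of homogeneous functions of degree $\mu$ on the cone $\rho^2=0$. These have the form $\zeta^\mu f(x'/\zeta)$. The element $\widetilde\Lambda$ acts by $\big(\mu+\frac{N-1}2\big)^2$, and we choose $\mu$ so that this equals $\gamma^2/a$. The element $\Psi(J)$ acts by $f\mapsto Jf$. So $\Psi$ remains injective modulo $\widetilde\Lambda-\gamma^2/a$, and Corollary \ref{corhidden} applies.
\end{proof}

After a rotation, this covers the usual $N$-particle Calogero--Coulomb model, and $H_{n,m}$ with $nk+m\ne0$.

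\section{Concluding remarks}

For $a\ne0$ the commuting elements of Proposition \ref{liouville} depend on the choice of $\sqrt a$. We have not shown that, for $\gamma\ne0$, the operator $H_\gamma$ belongs to a family of $N$ independent commuting differential operators. We do not know whether this holds in general, even for Coxeter systems.

Theorem \ref{thmclass} reduces the classification of maximally superintegrable operators of Calogero--Moser--Coulomb type to the locus equations. A complete list of the solutions of these equations is not known; see \cite{BC} for the available examples.

\end{document}
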